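\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Partial dimensions of attractors measured by Lyapunov projections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lyapunov projection method estimates the dimension of an inertial manifold from the error made in projecting differences of recurrent states onto the leading Lyapunov vectors. We determine what this error measures at small distances. For every ergodic measure of a $C^{1+\alpha}$ system, a Gaussian weighted mean square error, averaged over logarithmic scales, converges exactly to the Ledrappier--Young dimension of the omitted contracting directions. Uniform hyperbolicity is not assumed and zero exponents are allowed. The sharp transition of the mean error follows as a theorem. It occurs where the omitted directions cease to carry entropy, which can be arbitrarily far below the dimension of any smooth manifold containing the attractor. The plateaus before the transition give the partial dimensions and the Kolmogorov--Sinai entropy.
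\end{abstract}

\maketitle

Many dissipative partial differential equations (PDEs) reduce, after a transient, to finitely many ordinary differential equations on an \emph{inertial manifold} (IM) \cite{fst,zelik}. The Kuramoto--Sivashinsky equation is a standard example \cite{tw}. Existence theorems give manifolds of much higher dimension than seems necessary, and so it is important to know which dimension can be read off from the dynamics itself.

Computations with covariant Lyapunov vectors suggest that finitely many ``physical'' modes span the tangent space of an IM \cite{modes}. Yang and Radons \cite{yr} tested this by projecting differences of recurrent states onto the first $n$ Lyapunov vectors. With decreasing distance, their mean normalized error saturated for $n<M$ and decayed for $n\ge M$, and they identified $M$ with the IM dimension. The test was later extended to periodic orbits \cite{ding} and refined by a curvature correction \cite{kuptsov}. These studies are numerical. On the rigorous side, Bonatti and Crovisier \cite{bc} showed that a uniformly partially hyperbolic set lies in a center manifold exactly when it meets each of its strong leaves only once. That criterion concerns all pairs of states and leaves the mean error undetermined. In this paper we compute the mean square error exactly, at every gap of the spectrum followed by a negative exponent. We deduce that the transition is sharp for every ergodic measure, locate it, and show that it need not occur at the IM dimension.

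The value we find is a sum of the partial dimensions \cite{er} of Ledrappier and Young \cite{ly}, whose theory we use throughout. The main step is that, at most scales, the measure is nearly a product across the gap. Barreira, Pesin and Schmeling \cite{bps} proved a product structure between the stable and unstable directions of hyperbolic measures, up to subexponential factors. Here the gap may lie inside the stable spectrum, and such factors must be removed. Fibered small-scale structure was known for classes of self-affine sets and measures \cite{affine}. We also borrow a partition from Ma\~n\'e \cite{mane} and the idea of distributing entropy over scales from Hochman and Shmerkin \cite{hs}. A relation between Gaussian variances and information dimension, without dynamics, is due to Wu and Verd\'u \cite{wv}.

The model we have in mind is
\begin{equation}
\partial_tu=-\partial_x^2u-\partial_x^4u-u\,\partial_xu
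\end{equation}
with periodic boundary conditions and zero mean. For any system size, the spectral gap construction gives a normally attracting $C^{1+\alpha}$ IM, a graph over $N$ Fourier modes whose tangent spaces carry the first $N$ Lyapunov exponents \cite{tw,zelik}. The size of $N$ will not matter. In general, let $f$ be a $C^{1+\alpha}$ diffeomorphism between open subsets of $\mathbb R^N$, where some coordinates may be periodic. Let $\Lambda=f(\Lambda)$ be compact and let $\mu$ be an ergodic probability measure on $\Lambda$. For a PDE, $f$ is a time-$\tau$ map on the IM. An ergodic measure of the flow is ergodic for all but countably many of these maps.

We order the exponents as $\lambda_1\ge\dots\ge\lambda_N$. The distinct values of $-\lambda_i$ are $\beta_1<\dots<\beta_q$, with multiplicities $d_j$. If $\beta_{j+1}>0$, the Oseledets spaces with index larger than $j$ span the tangent spaces of strong stable manifolds $W^j$. These are $C^{1+\alpha}$ after decreasing $\alpha$ if necessary \cite{pesin}. Put $g=f^{-1}$, and write $H$ for entropy and $I$ for mutual information. We use the following results of Ref.~\cite{ly}. They involve $f$ only near $\Lambda$ and hold in class $C^{1+\alpha}$ \cite{brown}.

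(L1) There is a measurable partition $\xi_j$ whose atom $\xi_j(x)$, for almost every $x$, lies in a compact piece of $W^j(x)$ and contains a neighborhood of $x$ in $W^j(x)$. The partitions $g^{-i}\xi_j$ increase to the partition into points. Put $h_j=H(g^{-1}\xi_j|\xi_j)$.

(L2) The conditional measures $\mu_x$ on $\xi_j$ have a constant dimension $\delta_j=\lim_{r\to0}\ln\mu_x(B(x,r))/\ln r$.

(L3) With $\delta_q=h_q=0$, the partial dimensions $\gamma_j=\delta_{j-1}-\delta_j$ obey $0\le\gamma_j\le d_j$ and $h_{j-1}-h_j=\beta_j\gamma_j$. The Kolmogorov--Sinai entropy is $h=\sum_{\beta_j>0}\beta_j\gamma_j$.

(L4) The upper information dimension $D$ of $\mu$ is at most $n_++\sum_{\beta_j>0}\gamma_j$, where $n_+$ counts the nonnegative exponents.

A cutting dimension $n$ is called \emph{admissible} if $\lambda_n>\lambda_{n+1}$ and $\lambda_{n+1}<0$. Then $n=d_1+\dots+d_p$ for some $p$, and we put $\delta(n)=\delta_p=\sum_{j>p}\gamma_j$. We also admit $n=N$, with $\delta(N)=0$. Let $E(x)$ be the span of the first $n$ covariant Lyapunov vectors and $F(x)$ the span of the remaining ones. For a reference state $x$ and a recurrent state $y$ define
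\[
s={\rm dist}(y-x,E(x)),\qquad s'={\rm dist}(y-x,F(x)).
\]
Here $s$ is the projection error of Ref.~\cite{yr}, obtained from the usual orthogonal Lyapunov vectors. The quantity $s'$ is the length of the projection onto the first $n$ orthogonal vectors of the adjoint equation \cite{kp}. We shall use only that
\begin{equation}\label{ass}
\begin{gathered}
c(x)|y-x|^2\le s^2+s'^2\le C|y-x|^2,\\
s=|A_x(y-x)|+o(|y-x|),\qquad s'=|A'_x(y-x)|+o(|y-x|),
\end{gathered}
\end{equation}
where $c(x)>0$ and $A_x$, $A'_x$ are linear maps with kernels $E(x)$, $F(x)$. These properties persist if $s$ and $s'$ are computed in the Hilbert space of the PDE, because the IM is a $C^1$ graph. Balls may likewise be taken in either metric.

Recurrent states of a typical trajectory are distributed according to $\mu$. We weight them by $\varphi=\exp[-(s^2+s'^2)/2r^2]$ and define
\begin{equation}
Z(x,r)=\int\varphi\,d\mu(y),\qquad V(x,r)=\frac1{Z(x,r)}\int\frac{s^2}{r^2}\,\varphi\,d\mu(y).
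\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{For every admissible $n$,}
\begin{equation}\label{main}
\frac1T\int_0^TV(x,e^{-t})\,dt\longrightarrow\delta(n)\quad\text{in }L^1(\mu)\text{ as }T\to\infty .
\end{equation}

The transition is seen in the unweighted mean error
\[
\hat S(n,r)=\int \hat S_x(r)\,d\mu(x),\qquad
\hat S_x(r)=\frac1{\mu(B(x,r))}\int_{B(x,r)}\frac sr\,d\mu(y).
\]
One may instead integrate the normalized error $s/|y-x|$ of Ref.~\cite{yr} over the shell $r/2<|y-x|\le r$. Splitting the ball into dyadic shells shows that the two logarithmic averages agree asymptotically within a factor $2$. Let $n_*$ be the least admissible $n$ with $\delta(n)=0$, or equivalently with $h_p=0$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $n$ be admissible.}

(a) \emph{The average $T^{-1}\int_0^T\hat S(n,e^{-t})\,dt$ tends to zero if $n\ge n_*$ and has a positive lower limit if $n<n_*$.}

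(b) \emph{$D\le n_*$. If $M$ is admissible and $\Lambda$ lies in a $C^1$ manifold tangent to the first $M$ Lyapunov vectors, then $n_*\le M$.}

(c) \emph{If $\sum_i\lambda_i<0$ and $D$ equals the Kaplan--Yorke dimension $D_{KY}$, then $\delta(n)=\max(D_{KY}-n,0)$. Thus $n_*$ is the first admissible $n\ge D_{KY}$.}

(d) \emph{For each $k\ge1$ there is an analytic uniformly hyperbolic attractor whose physical measure has $n_*=2k$, but which lies in no $C^1$ submanifold of dimension less than $3k$.}

\medskip
We now give the proofs. Let $\mathcal C_t$ be the nested dyadic grids with mesh in $(e^{-t}/2,e^{-t}]$, translated by a common vector. ``With high probability'' means with probability tending to one as $T\to\infty$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\nu,\sigma$ be finite measures on $\mathbb R^d$, let $\kappa>0$ and $r=e^{-t}$. Then}
\[
\int\frac{d\nu(x)}{\nu(\mathcal C_t(x))}\int e^{-\kappa|y-x|^2/r^2}d\sigma(y)\le C(d,\kappa)\,\|\sigma\| .
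\]
\emph{The same holds with a ball about $x$ of radius comparable to $r$ in the denominator.}

\emph{Proof.} The left side is at most $\int\sum_{Q\in\mathcal C_t}\sup_{x\in Q}e^{-\kappa|y-x|^2/r^2}d\sigma(y)$, and the sum is bounded. For balls use a grid finer by a fixed factor. $\square$

Halving $\kappa$ shows that polynomial factors in $|y-x|/r$ are harmless, and that the region $|y-x|>Rr$ contributes at most $Ce^{-\kappa R^2/2}\|\sigma\|$.

Fix an admissible $n<N$. The case $n=N$ follows from $s=o(|y-x|)$ and the bounds on $V$ given below. Write $\delta=\delta_p$, $\xi=\xi_p$ and $\beta^+=\max(\beta,0)$. Decrease $\alpha\le1$ so that $(1+\alpha)\beta_p^+<\beta_{p+1}$.

For each $\epsilon>0$, Pesin theory \cite{pesin} provides a measurable function $\ell\ge1$ with $\ell(f^{\pm1}x)\le e^\epsilon\ell(x)$, and norms with $|v|\le\|v\|_x\le\ell(x)|v|$. The norm of a vector is the maximum of the norms of its Oseledets components. The map $Dg$ multiplies the norm of the $j$th component by a factor in $[e^{\beta_j-\epsilon},e^{\beta_j+\epsilon}]$.

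Let $\Pi(x)$ project onto $F(x)$ along $E(x)$. For one fixed small $\epsilon$, call this function $\ell_0$. By Brin's argument \cite{pesin}, $\Pi$ is H\"older continuous on every set $\{\ell_0\le L\}$, with an exponent $\theta>0$ independent of $L$. Indeed, for $x,y$ in this set and a unit vector $v\in F(y)$,
\[
|v-\Pi(x)v|\le Le^{i(\beta_p+2\epsilon)}|Df^i(x)v|
\le Le^{i(\beta_p+2\epsilon)}\big(Le^{-i(\beta_{p+1}-\epsilon)}+C^i|x-y|^\alpha\big).
\]
One takes $i$ to be a small multiple of $\ln(1/|x-y|)$ and treats $E$ in the same way.

Fix $c>0$ with $2c<\min(\alpha,\theta)$ and put $T'=(1+c)T$. In each cube $Q\in\mathcal C_T$ we freeze the splitting. If $\inf_Q\ell_0\le T$, put $\Pi_Q=\Pi(x_Q)$, where $x_Q\in Q$ and $\ell_0(x_Q)\le2\inf_Q\ell_0$. Otherwise let $\Pi_Q$ be any orthogonal projection of the same rank. Then $\|\Pi_Q\|\le2T$, and for almost every $x$ and large $T$,
\begin{equation}\label{frame}
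\|\Pi_Q-\Pi(x)\|\le C(x)e^{-\theta T},\qquad Q=\mathcal C_T(x).
\end{equation}
For $y\in Q$ put $b(y)=\Pi_Qy$ and $a(y)=y-b(y)$. For $t\ge T$, let $\mathcal B_t$ subdivide each $Q$ according to the position of $b$ in a translated dyadic grid of level $t$ in the range of $\Pi_Q$. Let $\mathcal A$ do the same for $a$ at level $T'$, and put $\mathcal B=\mathcal B_{T'}$.

\medskip\noindent\textbf{Lemma 2.} \emph{As $T\to\infty$, uniformly in the translations of the grids,}
\begin{equation}\label{prod}
-\frac1T\ln\mu\big(\mathcal B(x)\,|\,\mathcal C_T(x)\big)\to c\delta\ \text{ in }L^1(\mu),
\qquad I(\mathcal A;\mathcal B\,|\,\mathcal C_T)=o(T).
\end{equation}

\emph{Proof.} We show that, for both $\mathcal G=\mathcal C_T$ and $\mathcal G=\mathcal A$,
\begin{equation}\label{lower}
-\ln\mu(\mathcal B(x)|\mathcal G(x))\ge c\delta T-o(T)\quad\text{with high probability},
\end{equation}
and that
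\begin{equation}\label{upper}
H(\mathcal B|\mathcal C_T)\le c\delta T+o(T).
\end{equation}
These imply Eq.~(\ref{prod}), because information is nonnegative and $I(\mathcal A;\mathcal B|\mathcal C_T)=H(\mathcal B|\mathcal C_T)-H(\mathcal B|\mathcal A)$.

\emph{Step 1: the lower bound.} The leaf through $x$ is $C^{1+\alpha}$ and tangent to $F(x)$. By Eq.~(\ref{frame}), $|a(y)-a(x)|\le e^{-T'}$ for all $y\in\xi(x)\cap\mathcal C_T(x)$ once $T$ is large. Thus $\xi(x)\cap\mathcal B(x)\subset B(x,Ce^{-T'})$, and $\xi(x)\cap\mathcal C_T(x)$ meets boundedly many atoms of $\mathcal A$. By (L2), and Lemma 1 applied to $\mu_x$, we have with high probability
\[
\mu_x(\mathcal B(x))\le e^{-\delta T'+o(T)},\qquad
\mu_x(\mathcal A(x))\ge T^{-1}\mu_x(\mathcal C_T(x))\ge e^{-\delta T-o(T)} .
\]
Hence $\mu_x(\mathcal B(x)|\mathcal G(x))\le e^{-c\delta T+o(T)}$. The ratio $\mu(\mathcal B(x)|\mathcal G(x))/\mu_x(\mathcal B(x)|\mathcal G(x))$ has mean at most one, so Markov's inequality gives Eq.~(\ref{lower}).

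\emph{Step 2: itineraries.} Fix a small $\epsilon$, with its function $\ell$ and its norms. Put $v_i=g^iy-g^ix$ and measure it in the norm at $g^ix$. Then $v_{i+1}=Dg\,v_i+R_i$ with $\|R_i\|\le C\ell(g^{i+1}x)|v_i|^{1+\alpha}$. Suppose that
\begin{equation}\label{chart}
|v_i|\le\rho_0\,\ell(g^ix)^{-1/\alpha}\qquad(0\le i\le k).
\end{equation}
A small choice of $\rho_0<1$ makes $\|R_i\|/\|v_i\|$ as small as we wish.

For $p\le j<q$ consider the cone in which the components of index larger than $j$ attain the norm. If $v_i$ is in the cone, so is $v_{i+1}$, and $\|v_{i+1}\|\ge e^{\beta_{j+1}-2\epsilon}\|v_i\|$. If $v_{i+1}$ is not in the cone, then $\|v_{i+1}\|\le e^{\beta_j+2\epsilon}\|v_i\|$. Therefore
\begin{equation}\label{cone}
\|v_i\|\le\max\big\{e^{i(\beta_j^++2\epsilon)}\|v_0\|,\ e^{-(k-i)(\beta_{j+1}-2\epsilon)}\|v_k\|\big\},\qquad 0\le i\le k .
\end{equation}
For $j=q$ this holds with the first term alone.

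By (L1) and the local stable manifold theorem \cite{pesin}, there are a compact set $G$ with $\mu(G)>1-\epsilon$ and constants $L,\rho_1>0$ such that $\ell\le L$ on $G$ and, for $z\in G$ and $p\le j<q$,
\begin{equation}\label{leaf}
|f^iz-f^iz'|\le\rho_1e^{-i(\beta_{j+1}-2\epsilon)}\ \text{ for all }i\ge0\quad\Longrightarrow\quad z'\in\xi_j(z).
\end{equation}
Following Ma\~n\'e \cite{mane}, cut the set of points of $G$ with return time $\tau$ under $g$ into $O(\Gamma^{N\tau})$ pieces of diameter at most $\rho_2\Gamma^{-\tau}$. Here $\Gamma=e^{\epsilon/\alpha}\max(1,{\rm Lip}\,g)$ and $\rho_2=\min(\rho_1/L,\rho_0L^{-1/\alpha})$. Together with $G^c$ these pieces form a partition, which has finite entropy because $\int_G\tau\,d\mu=1$. Join it with a finite partition $\mathcal P'$ that is coarser than $g^{-1}\xi$ and has $H(\mathcal P'|\xi)\ge h_p-\epsilon$. Call the result $\mathcal P$, and write $\mathcal P_k^l=\bigvee_{i=k}^lg^{-i}\mathcal P$.

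For almost every $x$ there is $T_0(x)$ with the following property. If $T\ge T_0(x)$, $k\ge0$ and $y\in(\mathcal C_T\vee\mathcal P_0^k)(x)$, then Eq.~(\ref{chart}) holds and $\|v_0\|\le Te^{-T}$. Indeed, until the first visit of $g^ix$ to $G$, Eq.~(\ref{chart}) follows from $|v_0|\le\sqrt Ne^{-T}$. Afterwards it follows from the diameters of the pieces. Moreover $\|v_k\|\le1$, and $\|v_k\|\le\rho_1$ if $g^kx\in G$.

Put $K=\lceil(1+2c)T/\beta_{p+1}\rceil$ and $\mathcal I=\mathcal P_0^K$. The chain rule gives
\begin{equation}\label{chain}
H(\mathcal B|\mathcal C_T)=H(\mathcal B|\mathcal C_T\vee\mathcal I)-H(\mathcal I|\mathcal B)+H(\mathcal I|\mathcal C_T).
\end{equation}
We estimate the three terms in turn.

\emph{Step 3: the first term.} Let $y\in(\mathcal C_T\vee\mathcal I)(x)$. Solving the recursion for the $F$ component backwards, and using Eq.~(\ref{cone}) with $j=p$, gives
\begin{align*}
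|\Pi(x)v_0|&\le e^{-K(\beta_{p+1}-\epsilon)}+C\ell(x)\sum_{i<K}e^{-i(\beta_{p+1}-2\epsilon)}\|v_i\|^{1+\alpha}\\
&\le C\ell(x)K\big[(Te^{-T})^{1+\alpha}+e^{-K(\beta_{p+1}-2\epsilon)}\big].
\end{align*}
Here we used $(1+\alpha)(\beta_p^++2\epsilon)\le\beta_{p+1}-2\epsilon$. For small $\epsilon$ and large $T$ the bound is below $e^{-T'}$, and Eq.~(\ref{frame}) gives $|b(y)-b(x)|\le2e^{-T'}$. So with high probability the atom of $\mathcal C_T\vee\mathcal I$ meets boundedly many atoms of $\mathcal B$. Since $\mathcal B$ has $e^{O(T)}$ atoms, $H(\mathcal B|\mathcal C_T\vee\mathcal I)=o(T)$.

\emph{Step 4: the second term.} The partition $g^{-i}\xi$ refines $\xi\vee\bigvee_{0\le l<i}g^{-l}\mathcal P'$. The chain rule therefore gives $H(\mathcal I|\xi)\ge KH(\mathcal P'|\xi)\ge K(h_p-\epsilon)$. By (L2) and the equality of exact and information dimension \cite{young}, $H(\mathcal C_{T'}|\xi)=\delta T'+o(T)$. Also $H(\mathcal B|\mathcal C_{T'})=O(\ln T)$. Hence
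\[
H(\mathcal I|\mathcal B)\ge H(\mathcal I|\xi)-H(\mathcal B|\xi)\ge K(h_p-\epsilon)-\delta T'-o(T).
\]

\emph{Step 5: the third term.} For $p\le j\le q$ put $k_j=(1-\epsilon)T/(\beta_j^++2\epsilon)$. Our choice of $c$ ensures $K\le k_p$ for small $\epsilon$ and large $T$. We claim that, for some fixed $m$ and all large $T$,
\begin{equation}\label{block}
H(\mathcal P_{k+1}^{k+m}\,|\,\mathcal C_T\vee\mathcal P_0^k)\le m(h_j+C\epsilon)\qquad\text{whenever }k\le k_j,
\end{equation}
where $C$ depends only on $h$.

Let $\xi_q$ be the partition into points. By (L1),
\[
H(\mathcal P_1^m|\xi_j)\le mh_j+\sum_{0\le i<m}H(\mathcal P|g^{-i}\xi_j)=mh_j+o(m).
\]
Let $\xi_j^G$ consist of $G^c$ and the sets $\xi_j(z)\cap G$. Replacing $\xi_j$ by $\xi_j^G$ increases the left side by at most $-\int_{G^c}\ln\mu(\mathcal P_1^m(z))\,d\mu$. By the Shannon--McMillan--Breiman theorem this is at most $m\epsilon h+o(m)$. Fix a large $m$. By martingale convergence there is a finite partition $\eta$, coarser than $\xi_j^G$ and having $G^c$ as an atom, with $H(\mathcal P_1^m|\eta)\le m(h_j+C\epsilon)$. It remains to show that $H(g^{-k}\eta|\mathcal C_T\vee\mathcal P_0^k)\to0$ uniformly in $k\le k_j$.

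Choose a compact subset, or core, of each atom of $\eta$ in $G$, so that the cores fill $G$ up to an arbitrarily small measure. Suppose that for arbitrarily large $T$ there are $k\le k_j$, a point $x$ with $T_0(x)\le T$, and $y\in(\mathcal C_T\vee\mathcal P_0^k)(x)$, such that $z=g^kx$ and $z'=g^ky$ lie in different cores. By Eq.~(\ref{cone}),
\[
|f^iz-f^iz'|\le\max\{Te^{-\epsilon T},\ \rho_1e^{-i(\beta_{j+1}-2\epsilon)}\},\qquad0\le i\le k,
\]
with only the first term if $j=q$. Pass to limits of $z$ and $z'$, which still lie in different cores. If $j=q$ or $k$ stays bounded, the limits coincide. Otherwise Eq.~(\ref{leaf}) puts them in the same atom of $\xi_j^G$. Both cases are impossible.

Thus the atom of $\mathcal C_T\vee\mathcal P_0^k$ determines the core containing $g^kx$, whenever there is one and $T_0(x)\le T$. It also determines whether $g^kx\in G^c$. By invariance of $\mu$, the exceptional points have arbitrarily small measure, uniformly in $k$. Fano's inequality now proves Eq.~(\ref{block}).

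Divide $[0,K]$ into blocks of length $m$, and use for each block the largest permitted $j$. With $k_{q+1}=0$, (L3) gives
\begin{align*}
H(\mathcal I|\mathcal C_T)&\le h_p(K-k_{p+1})+\sum_{j=p+1}^qh_j(k_j-k_{j+1})+O(\epsilon T)\\
&=h_pK-T\sum_{j>p}\frac{h_{j-1}-h_j}{\beta_j}+O(\epsilon T)=h_pK-\delta T+O(\epsilon T).
\end{align*}
In Eq.~(\ref{chain}) the terms $h_pK$ cancel, leaving $H(\mathcal B|\mathcal C_T)\le c\delta T+O(\epsilon T)$ for large $T$. The implied constant is independent of $\epsilon$, so Eq.~(\ref{upper}) follows. $\square$

\medskip
Lemma 2 bounds the total dependence between the two components over a long range of scales. We next show that this makes them nearly independent at most individual scales.

\emph{Proof of Theorem 1.} Given $\epsilon>0$, choose a new set $G$ with $\mu(G)>1-\epsilon$ on which $\ell_0$ is bounded, the estimates (\ref{ass}) and (\ref{frame}) are uniform, and $|A_xv|^2+|A'_xv|^2$ is uniformly comparable to $|v|^2$. Egorov's theorem provides such a set. Constants may now depend on $G$.

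Draw $x$ from $\mu$ and $t$ uniformly from $[T,T']$, and put $r=e^{-t}$. Draw the translations of the grids uniformly and independently. Let $Q=\mathcal C_T(x)$, let $\nu=\mu(\cdot|Q)$, and let $\nu^F$ be the image of $\nu$ under $b$. Define
\[
Z^F(x,t)=\int e^{-|A_x(b'-b(x))|^2/2r^2}d\nu^F(b'),\qquad V^F=-\partial_t\ln Z^F .
\]
Thus $V^F$ is the mean square error computed from the marginal $\nu^F$ alone. We claim that
\begin{equation}\label{VF}
\mathbb E\,\big[1_G\,|V-V^F|\big]\to0 .
\end{equation}
Since $Z\ge{\rm const}\cdot\mu(B(x,r))$, Jensen's inequality and Lemma 1 bound the second moment of $1_GV$. The same applies to $1_GV^F$. So it suffices to prove convergence in probability.

Fix a large $w$ and put $R=e^{w/2}$. We may assume $T+w\le t\le T'-w$. Obtain $\nu^\circ$ from $\nu$ by moving the mass of each atom of $\mathcal A\vee\mathcal B_{t+w}$ to the point whose $a$ and $b$ coordinates are the centers of its two grid cubes. Let $\tilde\nu$ live on the same lattice, with weights
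\[
\nu(A\cap W)\,\nu(B|W),\qquad A\in\mathcal A,\quad B\in\mathcal B_{t+w},\quad B\subset W\in\mathcal B_{t-w}.
\]
Over each $W$, the measure $\tilde\nu$ is a product.

The function $J(t)=I(\mathcal A;\mathcal B_t|\mathcal C_T)$ is nondecreasing, and $I(\mathcal A;\mathcal B_{t+w}|\mathcal B_{t-w})=J(t+w)-J(t-w)$. The integral of this difference over $t$ is at most $2wJ(T')$. Pinsker's inequality and Lemma 2 give
\begin{equation}\label{pinsker}
\mathbb E\,\|\nu^\circ-\tilde\nu\|\le C\big(wJ(T')/T\big)^{1/2}\to0,
\end{equation}
where $J(T')$ is averaged over the translations.

Write $\Delta a=a(y)-a(x)$ and $\Delta b=b(y)-b(x)$. For a measure $\sigma$ put
\[
\mathcal V[\sigma]=\frac{\int r^{-2}|A_x\Delta b|^2\,\psi\,d\sigma}{\int\psi\,d\sigma},\qquad
\psi=e^{-|A_x\Delta b|^2/2r^2}\,e^{-|A'_x\Delta a|^2/2r^2}.
\]
Call an error negligible if it tends to zero in probability on $G$ when first $T\to\infty$ and then $w\to\infty$. We measure numerators and denominators in units of $\nu(B(x,r))$. The denominators are bounded below and the ratios are bounded in probability. Negligible changes of numerator and denominator therefore change the ratio negligibly.

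Outside an event of probability $O(Re^{-w})$, the ball $B(x,Rr)$ lies in $Q$, and the ball of radius $Rr$ about $b(x)$ lies in the $b$-cube of $W=\mathcal B_{t-w}(x)$. We then make four replacements.

(i) Replace $V$ by $\mathcal V[\nu]$. By Lemma 1 the region $|y-x|>Rr$ is negligible in both. In the remaining region, Eqs.~(\ref{ass}) and (\ref{frame}) give $s=|A_x\Delta b|+o(r)$ and $s'=|A'_x\Delta a|+o(r)$.

(ii) Replace $\nu$ by $\nu^\circ$. Points move by $O(e^{-w}r)$, and the integrands have gradients bounded by $Cr^{-1}e^{-\kappa|y-x|^2/r^2}$. By Lemma 1 the mean error is $O(e^{-w})$.

(iii) Replace $\nu^\circ$ by $\tilde\nu$. The error is negligible by Eq.~(\ref{pinsker}) and Lemma 1 with $\sigma=|\nu^\circ-\tilde\nu|$.

(iv) Restrict $\tilde\nu$ to its part over $W$. This discards only points with $|\Delta b|>Rr$, which are negligible by Lemma 1.

Now both the measure and the weight $\psi$ are products, so the integrals over $a$ cancel in the ratio. What remains is $V^F$ computed from the discretized restriction of $\nu^F$ to $W$. We undo the restriction and the discretization as in (iv) and (ii), applying Lemma 1 to $\nu^F$. This proves Eq.~(\ref{VF}).

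The marginal quantity integrates exactly:
\[
\int_T^{T'}V^F\,dt=\ln Z^F(x,T)-\ln Z^F(x,T').
\]
On $G$ the first term is bounded. The ratio $Z^F(x,T')/\nu(\mathcal B(x))$ is bounded below, and has bounded mean on $G$ by Lemma 1. Lemma 2 and Eq.~(\ref{VF}) thus give $\int_T^{T'}V\,dt=c\delta T+o(T)$ in $L^1(G)$.

For every $x$ we have $0\le V\le-\partial_t\ln Z$ and $Z\le1$. Hence
\[
\int_T^{T'}V\,dt\le C-\ln\mu(\mathcal C_{T'}(x)),
\]
with $C$ independent of $G$. There are $O(e^{NT'})$ cubes, so the integral of this bound over $G^c$ is at most $\epsilon NT'+O(1)$. As $\epsilon$ is arbitrary, $\int_T^{T'}V\,dt=c\delta T+o(T)$ in $L^1(\mu)$. Summing over consecutive intervals of ratio $1+c$ proves Eq.~(\ref{main}). $\square$

\medskip
\emph{Proof of Theorem 2.} (a) Draw $x$ from $\mu$ and $t$ uniformly from $[0,T]$, and let $G$ be as above. If $\delta(n)=0$, then $V\to0$ in probability by Theorem 1. By the Cauchy--Schwarz inequality,
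\[
\hat S_x(r)^2\le CV\,Z/\mu(B(x,r)).
\]
The last ratio has bounded mean on $G$, and $\hat S_x$ is bounded. So the mean of $\hat S_x$ tends to zero.

Conversely, suppose that this mean tends to zero along a sequence of values of $T$. The contribution of $|y-x|\le Rr$ to $V$ is at most
\[
CR^2\,\hat S_x(Rr)\,\mu(B(x,Rr))/\mu(B(x,r)).
\]
By Lemma 1 this tends to zero in probability for fixed $R$. The remaining contribution has small mean on $G$ when $R$ is large. Since $1_GV$ has bounded second moment, its mean tends to zero along the sequence. Theorem 1 then forces $\delta(n)=0$. As $\delta(n)$ is nonincreasing, (a) follows.

(b) If $\delta(n)=0$, (L3) and (L4) give $D\le n$. On a manifold tangent to the first $M$ vectors we have $s=o(|y-x|)$. Hence $\hat S(M,r)\to0$, and (a) gives $n_*\le M$.

(c) By (L3) and Ruelle's inequality \cite{er}, the stable partial dimensions satisfy $0\le\gamma_j\le d_j$ and $\sum\beta_j\gamma_j\le\sum_i\lambda_i^+$. Under these constraints the maximum of $n_++\sum\gamma_j$ is $D_{KY}$. It is attained only by filling the directions completely in order of increasing $\beta_j$. By (L4), $D=D_{KY}$ forces this filling, which is the assertion.

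(d) We use a transversality argument familiar from the dimension theory of solenoids \cite{solenoid}. On $\vartheta\in\mathbb R/2\pi\mathbb Z$ and $|y|,|z|\le2$ consider the injective map
\[
f(\vartheta,y,z)=\big(2\vartheta,\ y/10+\cos\vartheta,\ z/100+\sin\vartheta\big).
\]
Its physical measure projects to Lebesgue measure in $\vartheta$ and has entropy $\ln2$. Points of the attractor correspond bijectively to backward orbits $(\vartheta_i)_{i\ge0}$ of the doubling map, with
\[
y=\sum_{i\ge1}10^{1-i}\cos\vartheta_i,\qquad z=\sum_{i\ge1}100^{1-i}\sin\vartheta_i .
\]
For $n=2$ the local strong stable leaves are parallel to the $z$ axis.

Take two sequences of inverse branches that differ at the first step. As a function of $\vartheta\in[0,2\pi]$, the difference of their $y$ coordinates is $\pm2\cos(\vartheta/2)+e(\vartheta)$, with $|e|\le2/9$ and $|e'|\le1/19$. It changes sign, and it can vanish only in the interval $|\cos(\vartheta/2)|\le1/9$. There its slope exceeds $0.9$ in modulus, so it has exactly one zero. Fixing the first $i$ branches of both sequences fixes this zero up to $O(10^{-i})$. All such zeros are therefore covered by $4^i$ intervals of length $O(10^{-i})$, and form a null set. Sequences that first differ later contribute only images of this set under doubling. Thus almost every local strong stable leaf meets the attractor once. We obtain $\delta(2)=0$ and, from (L3), $\delta(1)=\ln2/\ln10$. Hence $n_*=2$.

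On the other hand, each zero gives two distinct points of the attractor that differ only in $z$. Their forward iterates give arbitrarily short secants parallel to the $z$ axis, accumulating at some point $x_*$. The unstable curve through $x_*$ lies in the attractor and has a tangent with nonzero $\vartheta$ component. Finally, $\cos\vartheta_i=2\cos^2\vartheta_{i+1}-1$, so the backward orbit of $x_*$ has $|\cos\vartheta_{i+1}|\ge1/2$ for infinitely many $i$. Switching the branch at such a step gives a secant with $\Delta\vartheta=0$, $|\Delta y|\ge\frac79\,10^{-i}$ and $|\Delta z|\le3\cdot100^{-i}$. These secants tend to the $y$ direction. A $C^1$ submanifold containing the attractor must be tangent at $x_*$ to all three directions. The product of $k$ copies has $n_*=2k$, and $3k$ independent secant directions at $(x_*,\dots,x_*)$. $\square$

\medskip
In summary, the mean square Lyapunov projection error measures the dimension of the invariant measure along the omitted contracting directions. The mean error has a sharp transition for every ergodic measure, at the first admissible cut beyond which these directions carry no entropy. We close with four remarks.

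1) The plateaus are quantitative. Differences of the limits (\ref{main}) at consecutive cuts give the stable partial dimensions, and (L3) then gives the entropy. Applying Theorem 1 to $f^{-1}$ exchanges $s$ and $s'$. At a gap with $\lambda_n>0$, the weighted mean of $s'^2/r^2$ therefore converges in the same sense to the dimension along the corresponding strong unstable manifolds. Every gap of the spectrum is covered by one of the two statements.

2) The IM dimension can be determined by pairs of states that the mean does not see, such as the vertical secants of the solenoid. Theorem 2 concerns the mean error, and does not contradict the use of the upper envelope of the errors in Refs.~\cite{yr,ding}.

3) For the Kuramoto--Sivashinsky equation on a domain of length $22$, published exponents give $D_{KY}\approx4.2$ \cite{exponents}, while the reported IM dimension is $8$ \cite{ding}. The Galilean mode is omitted from both counts. If these values are accurate, Theorem 2 leaves two possibilities. Either $D<D_{KY}$, or the plateaus for $5\le n\le7$ disappear at smaller distances than those studied so far. We do not decide between them.

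4) Our results assume a finite-dimensional $C^{1+\alpha}$ reduction, of arbitrary dimension. They concern logarithmic averages over scales and give no rate of convergence.

\end{document}
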